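\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thm-restate}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\E}{\mathbb{E}}
\newcommand{\balpha}{{\boldsymbol\alpha}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\LCS}{\mathrm{LCS}}
\newcommand{\wt}{\mathrm{wt}}

\title[Full-Length RS Codes and the Half-Singleton Bound]{Full-Length Reed--Solomon Codes and the Half-Singleton Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A linear code of length $n$ and rate $R<1/2$ corrects at most $(1-2R)n+1$ insertions and deletions. We prove that \emph{full-length} Reed--Solomon codes approach this bound at high rates. For every $0.485\le R<1/2$, almost every ordering of $\Fq$ gives a code of rate $R$ that corrects $(1-2R-o(1))q$ insertions and deletions. Over prime fields this holds for $0.442\le R<1/2$. Some restriction on the rate is necessary: over infinitely many prime fields, every ordering fails at rate $0.335$. In fixed characteristic, we also show that the best ordering corrects $q-\Theta(\sqrt{kq})$ errors, uniformly in the dimension $k$. Finally, at every rate $R<1/2$, random Reed--Solomon codes come within $o(n)$ of the bound as soon as $q\ge 4n/R^3$, whereas the best earlier result needs $q\ge n+2^{4/\varepsilon}(k-1)$ to come within $\varepsilon n$. Over prime fields $q\ge 2n/R$ suffices, and the constant $2$ cannot be lowered below $1$.
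\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A channel that inserts and deletes symbols (makes \emph{insdel errors}) leaves the receiver unsure of the position from which each surviving symbol came. The performance of a code on such a channel therefore depends on the order of its coordinates. We study this dependence for the following classical family.

\begin{definition}[Reed--Solomon code]
An \emph{evaluation vector} is a vector $\balpha=(\alpha_1,\dots,\alpha_n)\in\Fq^n$ with distinct entries. For $k<n$, it defines the \emph{Reed--Solomon (RS) code}
\[
\RS_{n,k}(\balpha):=\{(f(\alpha_1),\dots,f(\alpha_n)) : f\in\Fq[x]_{<k}\}.
\]
If $n=q$, the code is \emph{full-length} and $\balpha$ is an \emph{ordering} of $\Fq$.
\end{definition}

The benchmark is the \emph{half-Singleton bound} \cite{CGHL}, which limits an $[n,k]$ linear code with $k\le n/2$ to $n-2k+1$ insdel errors. RS codes are known to come close to it when the field is much larger than the length. We show that at high rates they do so already for $q=n$, and that at every fixed rate they do so with a bounded ratio $q/n$.

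\subsection{Previous Work}

\paragraph{\textit{RS codes near the half-Singleton bound}}
Con, Shpilka and Tamo \cite{CST} proved that RS codes attain the bound over fields of size $n^{O(k)}$. Con, Guo, Li and Zhang \cite{CGLZ} showed that a random RS code comes within $\varepsilon n$ of it if $q\ge n+2^{\mathrm{poly}(1/\varepsilon)}k$. Verma, Hollanti and Tajeddine \cite{VHT} simplified the proof and relaxed the condition to $q\ge n+2^{4/\varepsilon}(k-1)$. At a fixed rate, both conditions force $q/n\to\infty$ as $\varepsilon\to0$.

\paragraph{\textit{Full-length RS codes}}
Beelen, Con, Gruica, Montanucci and Yaakobi \cite{BCGMY} proved that for $q\ge 10ek^3e^{6k}$, some ordering gives a $k$-dimensional code correcting $q/(10k)$ insdel errors. For $k=2$ they showed that almost every ordering corrects $(1-o(1))q$ errors. Liu, Tang and Zhou \cite{LTZ} improved both results: for $k=o(q/\log^2q)$, almost every ordering corrects $q-(e+o(1))\sqrt{(k-1)q}$ errors. For fixed $k$ they showed that a loss of order $\sqrt q$ is unavoidable, and they constructed matching orderings over suitable square fields. They asked what happens when $k$ grows with $q$.

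The results of \cite{BCGMY,LTZ} on full-length codes concern vanishing rates. One can also apply \cite{CGLZ,VHT} to the first $(1-\varepsilon)q$ entries of an ordering, but the conditions above then make the rate exponentially small in $1/\varepsilon$. To our knowledge, there was no positive rate below $1/2$ at which full-length RS codes were known to approach the half-Singleton bound.

\paragraph{\textit{List sizes of RS codes}}
Our proofs require bounds on the number of codewords that use few symbols. Over prime fields, polynomial bounds come from the hidden-derivative method of Brakensiek, Chen, Putterman, Zhang and Zheng \cite{BCPZZ} and its refinement by Jeronimo \cite{Jer}. Over extension fields, lists can be superpolynomial \cite{GR,Zhu}, and in small characteristic we need a different argument.

\subsection{Our Contribution}

Throughout, $p$ is the characteristic of $\Fq$. We say that $\Fq$ has \emph{large characteristic} if $p\ge(\ln q)^2$. This includes all prime fields.

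\begin{question}
Can a full-length RS code of constant rate approach the half-Singleton bound?
\end{question}

Our main result is that at high rates almost all of them do.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Let $0.485\le R<1/2$ and $\varepsilon>0$. For every sufficiently large prime power $q$ and $k=\lfloor Rq\rfloor$, all but an $e^{-\Omega(q)}$ fraction of the orderings $\balpha$ of $\Fq$ give a code $\RS_{q,k}(\balpha)$ that corrects $(1-2R-\varepsilon)q$ insdel errors. For fields of large characteristic, the same holds for $0.442\le R<1/2$.
\end{restatable}

Passing to subcodes, we see that at \emph{every} rate below $1/2$ almost all full-length RS codes correct a constant fraction of insdel errors.

Theorem~\ref{thm:main} does not extend to all rates. To state the obstruction, let $\LCS(\mathcal C)$ be the greatest length of a common subsequence of two distinct codewords of $\mathcal C$. It is standard that a code of length $n$ corrects $t$ insdel errors exactly when $\LCS(\mathcal C)\le n-t-1$. Let $\gamma_M$ be the Chv\'atal--Sankoff constant \cite{CS}, that is, the limit of $\mu_t/t$, where $\mu_t$ is the expected length of a longest common subsequence of two independent uniform words of length $t$ over $M$ symbols.

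\begin{restatable}{theorem}{thmlower}\label{thm:lower}
Every RS code $\mathcal C=\RS_{n,k}(\balpha)$ over $\Fq$ satisfies the following.
\begin{enumerate}
\item[(a)] If $1\le D<k$ and $D$ divides $q$ or $q-1$, then $\LCS(\mathcal C)\ge\bigl(\frac12-\frac{3}{2q}\bigr)\lfloor n/t\rfloor$, where $t=\lceil\sqrt{q/D}\,\rceil$.
\item[(b)] If $M\ge2$ is fixed, $M$ divides $q-1$ and $k>(q-1)/M$, then $\LCS(\mathcal C)\ge(\gamma_M-o(1))n$ as $n\to\infty$.
\end{enumerate}
\end{restatable}

In particular, the constant $0.442$ cannot be replaced by $0.335$, even if one asks for a single good ordering (Remark~\ref{rem:fail}). Part (a) also lets us determine, in fixed characteristic, the order of growth in $k$ asked about in \cite{LTZ}.

\begin{restatable}{theorem}{thmsqrt}\label{thm:sqrt}
Let $q\ge7$ and $2\le k<q$. Every ordering $\balpha$ of $\Fq$ satisfies $\LCS(\RS_{q,k}(\balpha))\ge\frac1{16}\sqrt{kq/p}$. All but at most a $0.9^{6\sqrt{kq}}$ fraction of the orderings satisfy $\LCS(\RS_{q,k}(\balpha))\le25\sqrt{kq}$.
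\end{restatable}

The upper bound here is a short consequence of the method of \cite{VHT}. It removes the restriction on $k$ in \cite{LTZ}, with a worse constant.

Since low rates can require $q>n$, we next ask how much larger the field has to be.

\begin{question}
At a fixed rate, must $q/n$ grow as the gap to the half-Singleton bound shrinks?
\end{question}

It need not: the factor $2^{4/\varepsilon}$ in \cite{VHT} can be replaced by a function of the rate alone.

\begin{restatable}{theorem}{thmlinear}\label{thm:linear}
Let $0<R<1/2$ and $\varepsilon>0$. Let $n$ be sufficiently large, $k=\lfloor Rn\rfloor$, and let $q\ge4n/R^3$ be a prime power. Then all but an $e^{-\Omega(n)}$ fraction of the evaluation vectors $\balpha\in\Fq^n$ give a code $\RS_{n,k}(\balpha)$ that corrects $(1-2R-\varepsilon)n$ insdel errors. For fields of large characteristic, $q\ge2n/R$ suffices.
\end{restatable}

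The condition $q\ge2n/R$ cannot be weakened to $q\ge cn/R$ for any constant $c<1$ (Remark~\ref{rem:sharp}).

Theorems~\ref{thm:main} and~\ref{thm:linear} are proved in three steps. An entropy count shows that, for a random $\balpha$, any common subsequence noticeably longer than $2k$ essentially uses a bounded number of symbols. An algebraic argument shows that only $e^{o(q)}$ codewords can carry such a subsequence. The union bound over pairs of codewords then costs $e^{o(q)}$ in place of $q^{2k}$.

\section{Preliminaries}

Entropies are in nats, and $h(\lambda)=-\lambda\ln\lambda-(1-\lambda)\ln(1-\lambda)$. We use $\binom n\ell\le e^{nh(\ell/n)}$ and $h(\lambda)\le\lambda\ln(e/\lambda)$. If $b_1,\dots,b_s$ are nonnegative integers with sum $b>0$, and $H$ is the entropy of $(b_v/b)_v$, then \cite[Section 11.1]{CT}
\begin{equation}\label{eq:multi}
\frac{b!}{b_1!\cdots b_s!}\ge(b+1)^{-s}e^{bH}.
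\end{equation}
A \emph{random} $\balpha$ is uniform among the evaluation vectors in $\Fq^n$. For $B\subseteq[n]$ we write $\balpha(B)=\{\alpha_i:i\in B\}$.

\begin{definition}
An \emph{alignment} of length $\ell$ is a pair $I,J\in[n]^\ell$ of strictly increasing sequences. Its $t$-th \emph{row} is the pair of positions $(I_t,J_t)$, and this row is \emph{diagonal} if $I_t=J_t$. A \emph{solution} of the alignment is a pair of distinct polynomials $f,g\in\Fq[x]_{<k}$ with $f(\alpha_{I_t})=g(\alpha_{J_t})$ for all $t$. This common value is the \emph{symbol} of row $t$. The solution is \emph{$s$-valued} if the off-diagonal rows carry at most $s$ different symbols.
\end{definition}

Thus $\LCS(\RS_{n,k}(\balpha))\ge\ell$ if and only if some alignment of length $\ell$ has a solution.

\begin{notation}
For a given alignment, $\Delta$ is the set of positions in diagonal rows, and
\[
I^\circ=\{I_t:I_t\ne J_t\},\qquad J^\circ=\{J_t:I_t\ne J_t\}.
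\]
For given $q,n,k$, we let $P_s(\ell)$ be the maximum, over all alignments of length $\ell$, of the probability that the alignment has an $s$-valued solution when $\balpha$ is random.
\end{notation}

Versions of the following observations appear in \cite{CGLZ,VHT,LTZ}.

\begin{lemma}\label{lem:basic}
Consider an alignment of length $\ell\ge k$.
\begin{enumerate}
\item[(i)] If $(f,g)$ is a solution, then $f$ and $g$ are nonconstant and $|\Delta|<k$.
\item[(ii)] The position $\max\{I_t,J_t\}$ occurs in no row before row $t$. The position of a diagonal row occurs in no other row.
\item[(iii)] Fix distinct nonconstant $f,g\in\Fq[x]_{<k}$ and a row $t$. If the row is off-diagonal, also fix the entry of $\balpha$ at $\min\{I_t,J_t\}$. Then fewer than $k$ values of the entry at $\max\{I_t,J_t\}$ give $f(\alpha_{I_t})=g(\alpha_{J_t})$.
\item[(iv)] Fix $f,g$, a set $B\subseteq J^\circ$, the entries of $\balpha$ outside $B$, and the set $\Omega=\balpha(B)$. Put $b_v=|g^{-1}(v)\cap\Omega|$. Then at most $\prod_vb_v!$ bijections $B\to\Omega$ make $(f,g)$ a solution.
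\end{enumerate}
\end{lemma}

\begin{proof}
If one of $f,g$ is constant, the other takes the same value at $\ell\ge k$ points, so $f=g$. Also, $f-g$ vanishes on $\balpha(\Delta)$. This proves (i). Part (ii) holds because $I$ and $J$ are strictly increasing. In (iii), the entry must be a root of $f-g$, $f-v$ or $g-v$ for a fixed $v\in\Fq$.

For (iv), the map $I_t\mapsto J_t$ from $I^\circ$ to $J^\circ$ is increasing and has no fixed point, so it has no cycle. Hence we can list $B$ so that, for every $J_t\in B$, the position $I_t$ either lies outside $B$ or precedes $J_t$. When we fill $B$ in this order, each value $g(\alpha_{J_t})$ is dictated by entries that are already known. A valid bijection is therefore determined by specifying, for each $v$, the order in which the elements of $g^{-1}(v)\cap\Omega$ are used.
\end{proof}

The next lemma is the row-exposure argument of \cite{VHT}. We reveal only the entries that occur in the alignment, so that it also applies when $n=q$.

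\begin{lemma}\label{lem:rows}
Let $2k\le\ell\le n$, and let $0<\theta\le1$ satisfy $k\le\theta\,(q-\min\{n,2\ell\})$. For random $\balpha$,
\[
\Pr[\LCS(\RS_{n,k}(\balpha))\ge\ell]\le\binom n\ell^2\,2^\ell\,\theta^{\ell-2k}.
\]
\end{lemma}

\begin{proof}
Fix an alignment and reveal its entries row by row. Let $K_t\subseteq(\Fq[x]_{<k})^2$ be the linear space of pairs satisfying the first $t$ rows. If $K_{t-1}$ contains a pair of distinct nonconstant polynomials, select one by a fixed rule, and call row $t$ \emph{idle} if the selected pair satisfies it. By Lemma~\ref{lem:basic}(ii) and (iii), each row is idle with probability at most $\theta$, conditioned on the past.

If a solution exists, then a pair is selected at every step, and $\dim K_t<\dim K_{t-1}$ whenever row $t$ is not idle. Hence at least $\ell-2k$ rows are idle. Take a union bound over the sets of $\ell-2k$ rows and over the alignments.
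\end{proof}

\section{Codewords with Few Symbols}

\subsection{Long Common Subsequences Use Few Symbols}

We first reduce the problem to $s$-valued solutions.

\begin{proposition}\label{prop:reduce}
Let $\eta>0$, $s=\lceil e^{7/\eta^2}\rceil$ and $2k\le\ell\le n\le q$. For random $\balpha$,
\[
\Pr[\LCS(\RS_{n,k}(\balpha))\ge\ell+\eta q]\le e^{-q}+\binom n\ell^2P_s(\ell).
\]
\end{proposition}

\begin{proof}
Consider a solution $(f,g)$ of an alignment of length $L\ge\ell+\eta q$. Put $r=|\Delta|<k$ and $a=L-r>k$. Let $w_v$ be the number of off-diagonal rows with symbol $v$, and let $H$ be the entropy of $(w_v/a)_v$. The \emph{profile} of the solution consists of the alignment, the vector $w$, and the three sets
\[
A=\balpha(I^\circ),\qquad A'=\balpha(J^\circ),\qquad Z=\balpha(\Delta).
\]
There are at most $4^q$ alignments, $\binom{2q}{q}\le4^q$ vectors $w$, and $8^q$ triples of sets. So there are at most $128^q$ profiles.

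\begin{claim}
At most $q^ne^{-(L-2k)H}$ evaluation vectors admit a solution with a given profile.
\end{claim}

\begin{proof}[Proof of the claim]
Let $F$ be uniform among the polynomials of degree less than $k$ that take each value $v$ exactly $w_v$ times on $A$. The average over $x\in A$ of the law of $F(x)$ is $w/a$. By concavity, the entropies of the variables $F(x)$ average to at most $H$. The $k$ of these variables with the smallest entropies determine $F$, so $F$ has entropy at most $kH$. Thus there are at most $e^{kH}$ choices for $f$.

Once $f$ is chosen, $g$ is known on $Z$, which is disjoint from $A'$. Hence $g$ is determined by any $k-r$ of its values on $A'$, and the same argument leaves at most $e^{(k-r)H}$ choices for $g$.

There are at most $q^{n-a}$ choices for $\balpha$ outside $J^\circ$. By Lemma~\ref{lem:basic}(iv), the number of choices on $J^\circ$ is then at most
\[
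\prod_vw_v!\le\prod_vw_v^{w_v}=a^ae^{-aH}\le q^ae^{-aH}.
\]
The product of these four bounds is $q^ne^{(2k-r-a)H}=q^ne^{-(L-2k)H}$.
\end{proof}

There are $q(q-1)\cdots(q-n+1)\ge(q!)^{n/q}\ge(q/e)^n$ evaluation vectors. So the probability that some solution has $(L-2k)H\ge7q$ is at most $(128e)^qe^{-7q}\le e^{-q}$.

Outside this event, every solution of length $L\ge\ell+\eta q$ has $H<7/\eta$. At most $s$ symbols have $w_v\ge a/s$. The other symbols occupy at most $aH/\ln s\le\eta q$ off-diagonal rows. Deleting those rows, and more if necessary, leaves an alignment of length $\ell$ with an $s$-valued solution.
\end{proof}

\subsection{Counting in Large Characteristic}

In Propositions~\ref{prop:large} and~\ref{prop:any}, the term $o(q)$ depends only on $q$, $\varepsilon$ and $s$.

\begin{proposition}\label{prop:large}
Fix $0<\varepsilon<1$ and $s\ge1$, and let $\Fq$ have large characteristic. At most $e^{o(q)}$ polynomials $f\in\Fq[x]_{<k}$ satisfy $|f(A)|\le s$ for \emph{some} set $A\subseteq\Fq$ with $|A|\ge k+\varepsilon q$.
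\end{proposition}

For prime fields a stronger bound is known \cite{Jer}. The proof below combines the interpolation of \cite{BCPZZ} with the power-series method of Kopparty \cite{Kop}. We include it because we allow $p$ to be much smaller than $k$.

\begin{proof}
We may assume that $k+\varepsilon q\le q$ and that $q$ is large. At the cost of a factor $q^s$, fix a set $S$ of size $s$, and count the $f$ with $f(z)\in S$ for at least $k+\varepsilon q$ points $z$. Let $f^{[j]}$ denote the $j$-th Hasse derivative, so that $f(X+T)=\sum_jf^{[j]}(X)T^j$. For $Q\in\Fq[X,Y_0,\dots,Y_d]$ write $Q[f]=Q(X,f,f^{[1]},\dots,f^{[d]})$.

\emph{Parameters.} Put $\theta=\varepsilon/4$ and fix $d$ with
\begin{equation}\label{eq:d}
4s\,(ed)^{1/(1+\theta)}<\theta^3d.
\end{equation}
Let $\Lambda=\sum_{j=1}^d1/j\le\ln(ed)$. For an integer $m$ put $w=(1+\theta)m(d+1)/\Lambda$. For $c=(c_1,\dots,c_d)$ let $\wt(c)=\sum_jjc_j$. Let $N(u)$ be the number of $c\in\mathbb Z_{\ge0}^d$ with $\wt(c)\le u$, and let $\Gamma$ be the set of $c\in\mathbb Z_{\ge0}^d$ with $\wt(c)\le w$ and $\sum_jc_j\le(1+2\theta)m$.

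A uniform point of the real simplex $\{c\ge0:\wt(c)\le w\}$ has $\E c_j=w/(j(d+1))$, so $\E\sum_jc_j=(1+\theta)m$. By Markov's inequality, the condition $\sum_jc_j\le(1+2\theta)m$ retains at least a fraction $\theta/(1+2\theta)>\theta/2$ of the volume. Replacing $w$ by $w+m$ multiplies the volume of the simplex by
\[
(1+m/w)^d\le e^{\Lambda/(1+\theta)}\le(ed)^{1/(1+\theta)}.
\]
As $m\to\infty$, the lattice point counts are asymptotic to these volumes. We can therefore fix $m\ge d$, depending only on $\varepsilon$ and $s$, such that
\begin{equation}\label{eq:lattice}
N(w+m)\le\frac2\theta\,(ed)^{1/(1+\theta)}\,|\Gamma|.
\end{equation}

\emph{Interpolation.} Let $Q$ range over the span of the monomials $X^iY_0^{c_0}Y_1^{c_1}\cdots Y_d^{c_d}$ with $i<\theta mq$, $c_0<\theta m$ and $(c_1,\dots,c_d)\in\Gamma$. This space has dimension at least $\theta^2m^2q|\Gamma|$. For each $(z,y)\in\Fq\times S$ we require, in $\Fq[T,U,Y_1,\dots,Y_d]$, that
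\begin{equation}\label{eq:local}
Q\Bigl(z+T,\ y-\sum_{j=1}^d(-T)^jY_j+T^{d+1}U,\ Y_1,\dots,Y_d\Bigr)\equiv0\pmod{T^m}.
\end{equation}
Each $Y_j$ introduced by the substitution comes with a factor $T^j$, and each $U$ with a factor $T^{d+1}$. So a monomial $T^iU^jY_1^{c_1}\cdots Y_d^{c_d}$ with $i<m$ can occur only if $j\le m/d$ and $\wt(c)\le w+m$. In total we impose at most $sq\cdot m\cdot(2m/d)\cdot N(w+m)$ homogeneous linear conditions. By \eqref{eq:d} and \eqref{eq:lattice}, some $Q\ne0$ satisfies all of them.

If $f(z)=y\in S$, then $y=\sum_{j\ge0}(-T)^jf^{[j]}(z+T)$. Hence $f(z+T)$ equals the second argument in \eqref{eq:local} when $Y_j=f^{[j]}(z+T)$ and $U$ is a suitable polynomial in $T$. So $Q[f]$ vanishes to order at least $m$ at $z$. On the other hand,
\[
\deg Q[f]<\theta mq+(1+3\theta)mk\le m(k+\varepsilon q).
\]
Thus $Q[f]=0$ for every $f$ that we are counting.

\emph{Counting solutions.} The total degree of $Q$ in $Y_0,\dots,Y_d$ is less than $2m$, and $p>2m$ for large $q$. Put $Q_0=Q$ and $Q_{i+1}=\partial Q_i/\partial Y_{r_i}$, where $r_i$ is the largest index of a $Y$-variable occurring in $Q_i$. After fewer than $2m$ steps we reach a nonzero polynomial in $X$ alone. So if $Q[f]=0$, there is an $i$ with $Q_i[f]=0$ and $Q_{i+1}[f]\ne0$. Since $\deg Q_{i+1}[f]<mq<q^2$, there is a $\beta\in\F_{q^2}$ with $\xi:=Q_{i+1}[f](\beta)\ne0$.

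Fix $i$ and $\beta$, put $r=r_i$, and write $f(\beta+T)=\sum_uf_uT^u$. Then $f^{[j]}(\beta+T)=\sum_u\binom ujf_uT^{u-j}$, and $\xi$ depends only on $f_0,\dots,f_r$. For $u>r$, the coefficient of $T^{u-r}$ in $Q_i[f](\beta+T)$ is $\binom ur\xi f_u$ plus a polynomial in $f_0,\dots,f_{u-1}$. This determines $f_u$ from the earlier coefficients unless $p$ divides $\binom ur$, which requires $(u\bmod p)<r$. Hence $f$ is determined by $i$, $\beta$, and the coefficients $f_u$ with $u<k$ and $(u\bmod p)\le d$. The number of possibilities is at most
\[
2m\cdot q^2\cdot q^{2(d+1)(q/p+1)}=e^{O(q/\ln q)}.\qedhere
\]
\end{proof}

As a consequence, a fixed alignment has an $s$-valued solution with probability essentially no larger than that of a match between two random words over $q/k$ symbols.

\begin{lemma}\label{lem:Plarge}
Fix $s,K\ge1$ and $0<2R<\lambda<1$. Let $k=\lfloor Rn\rfloor$, $\ell=\lceil\lambda n\rceil$ and $n\le q\le Kn$. If $\Fq$ has large characteristic, then $P_s(\ell)\le e^{o(n)}(k/q)^\ell$.
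\end{lemma}

\begin{proof}
An alignment of length $\ell$ with a solution has more than $\ell-k\ge k+(\lambda-2R)q/K$ off-diagonal rows. By Proposition~\ref{prop:large}, all $s$-valued solutions lie in a set of $e^{o(n)}$ pairs that does not depend on $\balpha$. Fix distinct nonconstant $f,g$ and one of the at most $q^s$ sets $S$ of size $s$. It suffices to bound the probability of the event $\mathcal E$ that $(f,g)$ satisfies every row, with all off-diagonal symbols in $S$.

Colour each $x\in\Fq$ by recording $f(x)$ if it lies in $S$, $g(x)$ if it lies in $S$, and whether $f(x)=g(x)$. There are at most $\sigma=2(s+1)^2$ colours, and $\mathcal E$ depends only on the colours of $\alpha_1,\dots,\alpha_n$.

Let $\beta_1,\dots,\beta_q$ be independent and uniform in $\Fq$. By Lemma~\ref{lem:basic}(ii) and (iii), $\mathcal E$ holds for $(\beta_1,\dots,\beta_n)$ with probability at most $(k/q)^\ell$. By \eqref{eq:multi}, with probability at least $(q+1)^{-\sigma}$ each colour occurs exactly as often among $\beta_1,\dots,\beta_q$ as it does in $\Fq$. Conditioned on this, the first $n$ colours are distributed as those of $\balpha$. Hence $\Pr[\mathcal E]\le(q+1)^\sigma(k/q)^\ell$.
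\end{proof}

\subsection{Counting in Every Characteristic}

Without an assumption on $p$, we obtain the same bound for each fixed set $A$.

\begin{proposition}\label{prop:any}
Fix $0<\varepsilon<1$ and $s\ge1$. For every prime power $q$ and every $A\subseteq\Fq$ with $|A|\ge k+\varepsilon q$, at most $e^{o(q)}$ polynomials $f\in\Fq[x]_{<k}$ satisfy $|f(A)|\le s$.
\end{proposition}

We will bound the dimension of a subspace subcode, a notion studied for cyclic RS codes in \cite{HMS}. The idea is to multiply this subcode by polynomials of increasing degree. The minimum distance forces the dimension to grow by a constant factor when the degree is comparable to $q$, and the Frobenius map transfers this growth to every smaller scale. The transfer uses Petridis's proof of Pl\"unnecke's inequality \cite{Pet}, with dimensions in place of cardinalities as in \cite{Lec}.

\begin{proof}
By Proposition~\ref{prop:large} we may assume that $p<(\ln q)^2$, and we take $q$ large. At the cost of a factor $q^s$, fix a set $S\ne\{0\}$ of size $s$ and count the $f$ with $f(A)\subseteq S$. (The set $\{0\}$ contributes only $f=0$.) Let $\sigma_1,\dots,\sigma_d$ be a basis of the $\F_p$-span of $S$, so $1\le d\le s$.

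Let $V$ be the $\F_p$-space of maps $u=(u_1,\dots,u_d):A\to\F_p^d$ for which $\sum_j\sigma_ju_j$ is the restriction of a polynomial of degree less than $k$. There is a set of at most $\dim V$ points of $A$ on which the restriction of $V$ is injective. Each $f$ that we are counting is determined by its values at these points, so there are at most $s^{\dim V}$ of them. It remains to prove that $\dim V=o(q)$, and we may assume $V\ne0$.

Let $W$ be the $\Fq$-span of $V$ in the space of maps $A\to\Fq^d$. Then $\dim_{\Fq}W=\dim_{\F_p}V$. Polynomials in $x$ act on such maps by pointwise multiplication. For an $\Fq$-subspace $U$ put
\[
U[D,E]=U+x^EU+\dots+x^{(D-1)E}U,
\]
and note that $U[D,E][E,1]=U[DE,1]$. Let $\varphi$ raise every entry of a map to the $p$-th power. It is a semilinear bijection, so it preserves dimensions of subspaces, and it also preserves zero sets of maps. It fixes $V$ pointwise, so $\varphi(W)=W$. Therefore
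\begin{equation}\label{eq:frob}
W[D,p^j]=\varphi^j(W[D,1])\qquad\text{for all }j\ge0.
\end{equation}

\begin{claim}\label{cl:zeros}
If $E$ is a power of $p$, every nonzero $u\in W[D,E]$ vanishes at fewer than $k+p^dD$ points of $A$.
\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{eq:frob} we may take $E=p^d$. For $0\le i<d$ put $\pi_i(u)=\sum_j\sigma_j^{p^i}u_j$. If $u\in V$ corresponds to $f$, then $\pi_i(u)=f^{p^i}$ on $A$, which is a polynomial of degree less than $k$ in $x^{p^i}$. By linearity, for every $u\in W[D,p^d]$ the map $\pi_i(u)$ is a polynomial of degree less than $k+p^dD$ in $x^{p^i}$. The Moore matrix $(\sigma_j^{p^i})_{i,j}$ is invertible because the $\sigma_j$ are independent over $\F_p$. So if $u\ne0$, some $\pi_i(u)$ is nonzero. The claim follows since $x\mapsto x^{p^i}$ is injective.
\end{proof}

From now on, $E$ is the least power of $p$ with $E\ge6p^d/\varepsilon$.

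\begin{claim}\label{cl:growth}
If $1\le D\le q/E$, then $\dim W[D,1]\le(1-\varepsilon/2)\dim W[DE,1]$.
\end{claim}

\begin{proof}[Proof of the claim]
Among the nonzero subspaces of $W[D,E]$, choose $U$ to minimize $\kappa=\dim U[E,1]/\dim U$. Comparing $U$ with $W[D,E]$ itself and using \eqref{eq:frob}, we get
\[
\kappa\le\frac{\dim W[DE,1]}{\dim W[D,1]}.
\]
So it suffices to show that $\kappa(1-\varepsilon/2)\ge1$.

Put $G_j=U[j,E]$, with $G_0=0$, and $U_j=\{u\in U:x^{jE}u\in G_j\}$. Multiplication by $x^{jE}$ induces a surjection $U\to G_{j+1}/G_j$ with kernel $U_j$. It also induces a surjection $U[E,1]\to G_{j+1}[E,1]/G_j[E,1]$ whose kernel contains $U_j[E,1]$. By minimality, $\dim U_j[E,1]\ge\kappa\dim U_j$. Hence
\[
\dim G_{j+1}[E,1]-\dim G_j[E,1]\le\kappa(\dim U-\dim U_j)=\kappa(\dim G_{j+1}-\dim G_j).
\]
Let $C=\lceil q/E\rceil$. Summing over $0\le j<C$ gives
\begin{equation}\label{eq:petridis}
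\dim U[CE,1]\le\kappa\dim G_C.
\end{equation}

For $z\in A$ let $d_z$ be the dimension of $\{u(z):u\in U\}$. Since $CE\ge q$, polynomials of degree less than $CE$ realize all functions on $A$. Thus $\dim U[CE,1]=\sum_{z\in A}d_z>0$.

On the other hand, $G_C\subseteq W[D+C,E]$. By Claim~\ref{cl:zeros}, an element of $G_C$ is determined by its values at any $k'=k+p^d(D+C)$ points. As $p^d\le(\ln q)^{2s}$, for large $q$ we have
\[
k'\le k+\varepsilon q/3+p^d\le|A|-\varepsilon q/2\le(1-\varepsilon/2)|A|.
\]
The values at $z$ of the elements of $G_C$ also form a space of dimension $d_z$. Choosing the $k'$ points with the smallest $d_z$ gives $\dim G_C\le(1-\varepsilon/2)\sum_zd_z$. Together with \eqref{eq:petridis}, this proves the claim.
\end{proof}

Let $j=\lfloor\ln q/\ln E\rfloor$ and apply Claim~\ref{cl:growth} with $D=1,E,\dots,E^{j-1}$. The ambient space has dimension at most $sq$, so
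\[
\dim W\le(1-\varepsilon/2)^j\,sq.
\]
Finally, $E\le6p^{s+1}/\varepsilon$ gives $\ln E=O(\ln\ln q)$. Hence $j\to\infty$ and $\dim W=o(q)$.
\end{proof}

\section{Full-Length RS Codes}

\subsection{Most High-Rate Codes Approach the Half-Singleton Bound}

Proposition~\ref{prop:any} requires the sets $\balpha(I^\circ)$ and $\balpha(J^\circ)$ to be known. When $n=q$, we can reveal these sets while leaving the order of most of their elements random.

\begin{lemma}\label{lem:Pfull}
Fix $s\ge1$ and $0<2R<\lambda<1$. Let $n=q$, $k=\lfloor Rq\rfloor$ and $\ell=\lceil\lambda q\rceil$. In every characteristic, $P_s(\ell)\le e^{o(q)}\,2^{-(4\ell-3q-k)}$.
\end{lemma}

\begin{proof}
We may assume $4\ell>3q+k$. Fix an alignment with $r=|\Delta|<k$, and put $B=I^\circ\cap J^\circ$. The sets $I^\circ$ and $J^\circ$ have size $\ell-r$ and avoid $\Delta$, so
\[
b:=|B|\ge2(\ell-r)-(q-r)=2\ell-q-r>0.
\]
Condition on the entries of $\balpha$ outside $B$. Since $n=q$, this determines $\Omega=\balpha(B)$, and therefore also $A=\balpha(I^\circ)$, $A'=\balpha(J^\circ)$ and $Z=\balpha(\Delta)$. The bijection $B\to\Omega$ remains uniform. As $|A|=|A'|\ge k+(\lambda-2R)q$, Proposition~\ref{prop:any} leaves $e^{o(q)}$ candidates for an $s$-valued solution.

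Fix a candidate $(f,g)$ that is an $s$-valued solution for at least one bijection. For each $v$, the sets $f^{-1}(v)\cap A$ and $g^{-1}(v)\cap A'$ then have the same size $w_v$. Both avoid $Z$, so their union has at most $q-r$ elements. The nonzero polynomial $f-g$ vanishes on $Z$ and on their intersection, so the intersection has fewer than $k-r$ elements. Thus $2w_v\le q+k-2r$. The numbers $b_v=|g^{-1}(v)\cap\Omega|\le w_v$ therefore satisfy
\[
2(b-b_v)\ge2(2\ell-q-r)-(q+k-2r)=4\ell-3q-k.
\]

A distribution with largest mass $\rho$ has entropy at least $2(1-\rho)\ln2$. Indeed, its entropy is at least $h(\rho)$, which suffices for $\rho\ge1/2$ by concavity, and at least $-\ln\rho$, which suffices for $\rho\le1/2$. So the entropy $H$ of $(b_v/b)_v$ satisfies $bH\ge(4\ell-3q-k)\ln2$. At most $s$ of the $b_v$ are nonzero. By Lemma~\ref{lem:basic}(iv) and \eqref{eq:multi}, the conditional probability that $(f,g)$ is a solution is at most
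\[
\frac{\prod_vb_v!}{b!}\le(q+1)^s\,2^{-(4\ell-3q-k)}.
\]
A union bound over the candidates completes the proof.
\end{proof}

We can now prove the main theorem.

\thmmain*

\begin{proof}
The function $2h(x)-(3.5x-3)\ln2$ is decreasing on $[1/2,1)$. It is negative at $x=0.97$, since $2h(0.97)<0.2695$ and $0.395\ln2>0.2737$. Hence, for $R\ge0.485$, the inequality
\begin{equation}\label{eq:condany}
2h(\lambda)<(4\lambda-3-R)\ln2
\end{equation}
holds at $\lambda=2R$.

Similarly, $2h(x)/x-\ln(2/x)$ has derivative $2\ln(1-x)/x^2+1/x<0$ on $(0,1)$. It is negative at $x=0.884$, where $2h(x)/x<0.8120$ and $\ln(2/x)>0.8164$. Hence, for $R\ge0.442$, the inequality
\begin{equation}\label{eq:condlarge}
2h(\lambda)<\lambda\ln(1/R)
\end{equation}
holds at $\lambda=2R$.

By continuity, choose $\lambda$ with $2R<\lambda<\min\{1,2R+\varepsilon/2\}$ that satisfies \eqref{eq:condany} for the first assertion, or \eqref{eq:condlarge} for the second. Put $\ell=\lceil\lambda q\rceil$ and $\eta=\varepsilon/4$, and take $s$ from Proposition~\ref{prop:reduce}. By Lemma~\ref{lem:Pfull} or Lemma~\ref{lem:Plarge}, respectively, $\binom q\ell^2P_s(\ell)\le e^{-\Omega(q)}$. Proposition~\ref{prop:reduce} now shows that, for large $q$ and with probability $1-e^{-\Omega(q)}$,
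\[
\LCS(\RS_{q,k}(\balpha))<\ell+\eta q\le(2R+\varepsilon)q-1.\qedhere
\]
\end{proof}

\subsection{Obstructions That No Ordering Can Avoid}

Power maps and subspace polynomials give codewords over small alphabets. Such codewords are known to obstruct list recovery \cite{GR}. We show that they also force long common subsequences, whatever the evaluation vector. For $D=1$ and $n=q$, part (a) recovers the $\Omega(\sqrt q)$ bound of \cite{LTZ}.

\thmlower*

\begin{proof}
(a) If $D\mid q-1$, let $T(x)=x^D$. Otherwise let $T(x)=\prod_{z\in G}(x-z)$, where $G$ is an additive subgroup of order $D$. Put $\theta=D/q$ and $\rho_v=|T^{-1}(v)|/q\le\theta$. All but at most one point of $\Fq$ lie in a fibre of $T$ of size $D$, so $\pi:=\sum_v\rho_v^2\ge(1-1/q)\theta$.

Choose $a,b,a',b'\in\Fq$ independently and uniformly, and put $f=T(ax+b)$ and $g=T(a'x+b')$. The symbols $f(\alpha_i)$ are pairwise independent with law $\rho$, and so are the symbols $g(\alpha_j)$. Take $\lfloor n/t\rfloor$ disjoint blocks of $t$ consecutive positions. For one block, let $Y$ count the pairs $(i,j)$ of its positions with $f(\alpha_i)=g(\alpha_j)$. Then $\E Y=t^2\pi$. Two different pairs are both counted with probability $\pi^2$ or $\sum_v\rho_v^3$, and both quantities are at most $\pi\theta$. Hence $\E Y^2\le t^2\pi(1+t^2\theta)$. Since $t^2\theta\ge1$,
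\[
\Pr[Y>0]\ge\frac{(\E Y)^2}{\E Y^2}\ge\frac{t^2\pi}{1+t^2\theta}\ge\frac12-\frac1{2q}.
\]
Given $f$, the equation $T(y)=f$ has at most $D$ roots $y$ in the field $\Fq(x)$. So $\Pr[f=g]\le D/q^2\le1/q$. By averaging, some pair $f\ne g$ has $Y>0$ in at least a fraction $\frac12-\frac3{2q}$ of the blocks. One match from each of these blocks gives the required common subsequence.

(b) For $a\in\Fq$ put $f_a=(x+a)^{(q-1)/M}$. These polynomials are distinct and have degree less than $k$. Fix $t$ and a multiplicative character $\chi$ of order $M$. Weil's bound \cite[Theorem 5.41]{LN} states that, for distinct $z_1,\dots,z_t\in\Fq$ and exponents $0\le e_i<M$ that are not all zero,
\[
\Bigl|\sum_{a\in\Fq}\chi\Bigl(\prod_{i=1}^t(z_i+a)^{e_i}\Bigr)\Bigr|\le(t-1)\sqrt q.
\]
For $y\ne0$, the values $\chi(y)$ and $y^{(q-1)/M}$ determine each other. Discard the $t$ values $a=-z_i$ and apply Fourier inversion. We find that, for uniform $a$, the word $(f_a(z_1),\dots,f_a(z_t))$ is within total variation distance $O_{M,t}(q^{-1/2})$ of a uniform word over the $M$-th roots of unity in $\Fq$.

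Apply this to $\lfloor n/t\rfloor$ disjoint blocks of consecutive entries of $\balpha$. For independent uniform $a$ and $b$, a longest common subsequence of the codewords of $f_a$ and $f_b$ has expected length at least $\lfloor n/t\rfloor(\mu_t-o(1))$. The event $a=b$ contributes $n/q\le1$ to this expectation. So $\LCS(\mathcal C)\ge(\mu_t/t-o(1))n$ for every fixed $t$, and the result follows by letting $t\to\infty$.
\end{proof}

\begin{remark}\label{rem:fail}
Kiwi and Soto \cite{KS} proved that $\gamma_3>0.67$. So if $q\equiv1\pmod3$ and $1/3<R\le0.335$, then part (b) shows that every full-length RS code of dimension $\lfloor Rq\rfloor$ misses the half-Singleton bound by $\Omega(q)$.

The same happens for $q=2^m$ at every rate $0<R<1/32$. Let $M\ge64$ be the power of $2$ with $1/M<R\le2/M$. Part (a) with $D=q/M$ gives $\LCS(\mathcal C)\ge(1/(2\lceil\sqrt M\rceil)-o(1))q$. The constant $1/(2\lceil\sqrt M\rceil)$ equals $1/16$ for $M=64$ and exceeds $4/M$ for $M\ge128$. In both cases it is larger than $2R$.
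\end{remark}

\subsection{General $k$: The Order of the Longest Common Subsequence}

We now combine Theorem~\ref{thm:lower}(a) with Lemma~\ref{lem:rows}.

\thmsqrt*

\begin{proof}
Let $D$ be the largest power of $p$ below $k$, so that $D\ge k/p$. In Theorem~\ref{thm:lower}(a) we have $t\le q$ and $t\le2\sqrt{pq/k}$. That theorem gives a common subsequence of length at least $\frac14\cdot\frac q{2t}\ge\frac1{16}\sqrt{kq/p}$.

For the upper bound put $x=\sqrt{q/k}$. If $x<25$, then $25\sqrt{kq}>q$ and there is nothing to prove. Otherwise $q\ge1250$, and $\ell=\lceil6\sqrt{kq}\rceil$ is at most $q/4$. We may thus apply Lemma~\ref{lem:rows} with $\theta=2/x^2$. Using $q/\ell\le x/6$ and $k\le\ell/(6x)$, the probability that $\LCS(\RS_{q,k}(\balpha))\ge\ell$ is at most
\[
\Bigl(\frac{ex}6\Bigr)^{2\ell}2^\ell\Bigl(\frac2{x^2}\Bigr)^{\ell-2k}
\le\Bigl(\frac{e^2}9\Bigr)^\ell x^{4k}
\le\Bigl(\frac{e^2}9\exp\frac{2\ln x}{3x}\Bigr)^\ell
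\le0.9^\ell,
\]
where the last step uses $x\ge25$.
\end{proof}

\section{RS Codes of Any Rate over Fields of Linear Size}

When $q$ exceeds $n$ by a constant factor, Proposition~\ref{prop:any} can be applied more directly.

\begin{lemma}\label{lem:Plinear}
Fix $s\ge1$, $K\ge2$ and $0<2R<\lambda<1$. Let $k=\lfloor Rn\rfloor$, $\ell=\lceil\lambda n\rceil$ and $2n\le q\le Kn$. In every characteristic, $P_s(\ell)\le e^{o(n)}\bigl(k/(q-n)\bigr)^k$.
\end{lemma}

\begin{proof}
Fix an alignment with $|\Delta|<k$, and reveal the entries of $\balpha$ in its first $\ell-k$ off-diagonal rows. Since $\ell-k\ge k+(\lambda-2R)q/K$, Proposition~\ref{prop:any} leaves $e^{o(n)}$ candidates for an $s$-valued solution. We may discard those that are not pairs of distinct nonconstant polynomials.

Now reveal the other $k$ rows in increasing order. By Lemma~\ref{lem:basic}(ii), when we reach row $t$ the entry at $\max\{I_t,J_t\}$ is still unknown. Revealed last within its row, it is uniform among more than $q-n$ values. By Lemma~\ref{lem:basic}(iii), a given candidate satisfies all $k$ rows with probability at most $(k/(q-n))^k$.
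\end{proof}

\thmlinear*

\begin{proof}
We may assume $\varepsilon<1-2R$. Put $K=1+2^{8/\varepsilon}$. If $q\ge Kn$, apply Lemma~\ref{lem:rows} with $\ell=\lceil(2R+\varepsilon/2)n\rceil$ and $\theta=2^{-8/\varepsilon}$. The failure probability is at most $8^n2^{-4n}=2^{-n}$. So assume $q\le Kn$.

If $q\ge4n/R^3$, then $(q-n)/k\ge(4-R^3)/R^4\ge3.8/R^4$. Moreover,
\[
2h(2R)\le R\ln\frac{e^4}{16R^4}<R\ln\frac{3.8}{R^4}.
\]
If $q\ge2n/R$, then $q/k\ge2/R^2$. Moreover,
\[
2h(2R)\le2R\ln\frac{e^2}{4R^2}<2R\ln\frac2{R^2}.
\]
Choose $\lambda\in(2R,2R+\varepsilon/2)$ sufficiently close to $2R$, and put $\ell=\lceil\lambda n\rceil$. Use Lemma~\ref{lem:Plinear} in the first case, and Lemma~\ref{lem:Plarge} in the second case when the characteristic is large. Either way, $\binom n\ell^2P_s(\ell)\le e^{-\Omega(n)}$ for every fixed $s$. Proposition~\ref{prop:reduce} with $\eta=\varepsilon/(4K)$ shows that, for large $n$ and with probability $1-e^{-\Omega(n)}$,
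\[
\LCS(\RS_{n,k}(\balpha))<\ell+\eta q\le(2R+\varepsilon)n-1.\qedhere
\]
\end{proof}

\begin{remark}\label{rem:sharp}
Fix $0<c<c'<1$ and put $M=\lceil c'/R^2\rceil$. Kiwi, Loebl and Matou\v sek \cite{KLM} proved that $\gamma_M\sqrt M\to2$ as $M\to\infty$. Hence $\gamma_M>2R$ whenever $R$ is sufficiently small. Fix such an $R<c$. For each of the infinitely many primes $q\equiv1\pmod M$, put $n=\lceil(q/M+1)/R\rceil$ and $k=\lfloor Rn\rfloor$. Then $k>(q-1)/M$, and $q/n\to MR\ge c'/R$. So $q\ge cn/R$ for large $q$. Nevertheless, by Theorem~\ref{thm:lower}(b), every $[n,k]_q$ RS code misses the half-Singleton bound by $\Omega(n)$.
\end{remark}

\section{Discussion and Future Work}

We have shown that full-length RS codes approach the half-Singleton bound at high rates, and that the arithmetic of the field can prevent this at lower rates. At every fixed rate, a field of linear size suffices to bring the gap down to $o(n)$.

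Several problems remain. Let $R^*$ be the infimum of the rates above which the conclusion of Theorem~\ref{thm:main} holds for all prime fields. We know that $0.335\le R^*\le0.442$, and we do not expect either estimate to be sharp. Our constants are weaker in small characteristic only because Proposition~\ref{prop:any} treats one set $A$ at a time. Extending Proposition~\ref{prop:large} to all fields would remove this difference. It is also open whether the half-Singleton bound can be approached at every rate when $q$ is a prime for which $q-1$ has no small divisor greater than $2$.

Finally, our results on the half-Singleton bound are probabilistic and asymptotic. They give neither an explicit ordering nor an efficient decoder, and they do not improve the field size $O(k^4)$ of \cite{BCGMY} for correcting a single error at rate exactly $1/2$.

\end{document}
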